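\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{The \(k\)-halfspace closure preserves polyhedrality\\
  if and only if \(k \leq 2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

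\begin{document}

\maketitle

\begin{abstract}
\citet{BJ} conjectured that two generalizations of the Chvátal--Gomory
closure, the \(k\)-halfspace closure and the \(k\)-dimensional
projection closure, map rational polyhedra to rational polyhedra.
We show that both conjectures hold exactly for \(k \leq 2\).
For \(k = 2\) the closures are rational polytopes even for arbitrary
compact convex sets. For every \(k \geq 3\) we give a rational polytope
in dimension \(k+2\) for which neither closure is a polyhedron.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A Chvátal--Gomory (CG) cut arises by relaxing a convex set to a single
rational halfspace and taking the integer hull of that halfspace
\citep{Chvatal}. Equivalently, one takes the integer hull of a
one-dimensional projection. \citet{BJ} generalized both descriptions.
Let \(X_I\) denote the convex hull of the integer points of \(X\).
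The \emph{\(k\)-halfspace closure} and the \emph{\(k\)-dimensional
projection closure} of a polyhedron or a compact convex set
\(K \subseteq \R^n\) are
\[
  \cH_k(K) \coloneqq
  \bigcap_{\substack{H_1, \dots, H_k \supseteq K\\
      \text{rational halfspaces}}} (H_1 \cap \dots \cap H_k)_I,
  \qquad
  \cP_k(K) \coloneqq
  \bigcap_{A \in \Z^{k \times n}} \set{x \mid Ax \in (AK)_I}.
\]
Infinitely many sets are intersected, so the first question about these
closures is whether they are polyhedra.

For \(k = 1\) both are the CG closure, and the answer is positive for
rational polyhedra \citep{Schrijver80}, for irrational polytopes
\citep{DS}, and for compact convex sets \citep{DDV14}; a short proof of
the last result is due to \citet{BP}. For \(k = 2\), \citet{BJ} proved
that the two closures of a rational polyhedron coincide and form a
rational polyhedron. They conjectured that \(\cH_k(P)\) and \(\cP_k(P)\)
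are rational polyhedra for every \(k\) and every rational polyhedron
\(P\) (Conjectures~1 and~3 of their paper). A closely related statement
is true: intersecting the unprojected sets
\(\conv\set{x \in P \mid Ax \in \Z^k}\) gives a polyhedron for every
\(k\) \citep{DGM}. To our knowledge, both conjectures were open for all
\(k \geq 3\), and the case \(k=2\) was known only for rational
polyhedra. Its proof rests on the polyhedrality of the split closure
\citep{CKS} and on a finiteness theorem of \citet{Averkov}. This route
is not available for convex bodies, whose split closure can be curved
\citep{DDV11}.

\subsection*{Contribution}

We settle both conjectures for every \(k\). They are false for all
\(k \geq 3\), already for polytopes (Theorem~\ref{thm:negative}). For
\(k = 2\) they remain true for all compact convex sets
(Theorem~\ref{thm:positive}). Moreover, for a compact convex set there
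is always a rational polytope between two consecutive members of either
hierarchy (Corollary~\ref{cor:interlacing}).

Our starting point is the key device of \citet{BP}: by Kronecker's
theorem, every direction is surrounded by integer vectors that are
almost multiples of it. We determine how far this device reaches, in
three steps.

\begin{enumerate}
\item \emph{Homogeneity:}
  Call a member of a set of integer vectors \emph{padded} if the set
  also contains all integer vectors near its small multiples. This
  property passes to suitable quotients (Lemma~\ref{lem:homogeneity}).
  Hence a uniformly padded set generates a polyhedral cone, with no
  convexity assumption (Theorem~\ref{thm:cone}).

\item \emph{Verification:}
  Following \citet{DP}, one may justify an integral inequality
  \(cx \leq d\) by certifying that \(K \cap \set{cx \geq d+1}\) has no
  integer point. For bounded \(K\) and any monotone notion of
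  certificate, the inequalities so obtained are uniformly padded, and
  so they define a rational polytope (Theorem~\ref{thm:verification}).
  The two-halfspace closure is of this form.

\item \emph{Parity:}
  With three halfspaces, a parity obstruction can exclude the integer
  vectors near the multiples of a cut. The closure then contains an arc
  of a parabola, but no initial segment of its tangent ray. See
  Lemmas~\ref{lem:cuts}, \ref{lem:plane} and~\ref{lem:arc}.
\end{enumerate}

The main difficulty in the last step is that the parabola must survive
\emph{all} \(k\)-dimensional projections. Our polytope is built so that
this reduces to a statement about planar projections of a
four-dimensional box.

\section{Preliminaries}
\label{sec:preliminaries}

We abbreviate \(\set{x \mid cx \leq d}\) by \(\set{cx \leq d}\), and put
\([m] \coloneqq \set{1, \dots, m}\). For standard facts on lattices and
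polyhedra we refer to \citet{Schrijver86}. In particular, the integer
hull of a rational polyhedron is a rational polyhedron.

For \(k \leq n\), a matrix \(A \in \Z^{k \times n}\) is \emph{primitive}
if its rows form a basis of \(L \cap \Z^n\) for a \(k\)-dimensional
rational subspace \(L\). The set \(\set{x \mid Ax \in (AK)_I}\) then
depends only on \(L\). The next lemma shows in particular that our
definition of \(\cP_k\) agrees with that of \citet{BJ}, who intersect
over subspaces.

\begin{lem}
  \label{lem:primitive}
  Let \(k \leq n\). Primitive matrices suffice in the definition of
  \(\cP_k(K)\). For primitive \(A\) and \(C \subseteq \R^k\) we have
  \((A^{-1}(C))_I = A^{-1}(C_I)\). Moreover,
  \(\cP_k(K) \subseteq \cH_k(K)\).
\begin{proof}
Every \(A \in \Z^{k \times n}\) factors as \(A = BA'\) with \(A'\)
primitive and \(B\) integral, and \(B\) maps \((A'K)_I\) into
\((AK)_I\). This gives the first claim. The second holds because a
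primitive matrix maps \(\Z^n\) onto \(\Z^k\), and its kernel is the
convex hull of its integer points. Finally, an intersection of \(k\)
rational halfspaces containing \(K\) has the form \(A^{-1}(C)\) with
\(A\) primitive and \(C \supseteq AK\). Its integer hull therefore
contains \(A^{-1}((AK)_I)\).
\end{proof}
\end{lem}

A \emph{lattice} \(\Gamma\) in a Euclidean space \(E\) is a discrete
subgroup spanning \(E\). A subspace \(U\) is \emph{rational} if it is
spanned by points of \(\Gamma\). In that case the orthogonal projection
of \(\Gamma\) onto \(U^\perp\) is a lattice in \(U^\perp\). We need
Kronecker's theorem in the following uniform version.

\begin{lem}[Kronecker]
  \label{lem:kronecker}
  Let \(u \in E\) be non-zero, and let \(U\) be the smallest rational
  subspace containing \(u\). For every \(\eta > 0\) there is a \(T\)
  such that for every \(y \in U\) there are \(\tau \in [0,T]\) and
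  \(a \in \Gamma \cap U\) with \(\norm{y + \tau u - a} < \eta\).
\begin{proof}
By the minimality of \(U\), the coordinates of \(u\) in a basis of
\(\Gamma \cap U\) are linearly independent over \(\Q\). Kronecker's
theorem \citep[Theorem~444]{HW} then states that
\(\set{\tau u \mid \tau \geq 0}\) is dense in the torus
\(U / (\Gamma \cap U)\). So the open \(\eta\)-balls around the points
\(-\tau u\) with \(\tau \geq 0\) cover the torus. By compactness
finitely many of them do.
\end{proof}
\end{lem}

\section{Homogeneity}
\label{sec:homogeneity}

Throughout this section \(\Gamma\) is a lattice in \(E\), and
\(S \subseteq \Gamma\). For \(\varepsilon > 0\), a point \(s \in S\) is
\emph{\(\varepsilon\)-padded in \(S\)} if \(S\) contains every point of
\(\Gamma\) at distance less than \(\varepsilon\) from the segment
\([0, \varepsilon s]\).

Part~(i) of the following lemma is the simplex argument of
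\citet[Lemma~3]{BP}. Part~(ii) takes the place of their lifting of cuts
from a face: we lift from a quotient, so no convex body is needed.

\begin{lem}[Homogeneity for padded points]
  \label{lem:homogeneity}
  Let \(s_1, s_2, \dots\) be \(\varepsilon\)-padded in \(S\), with
  \(\norm{s_j} \to \infty\) and
  \(u_j \coloneqq s_j / \norm{s_j} \to u\). Let \(U\) be the smallest
  rational subspace containing \(u\), and let a bar denote orthogonal
  projection onto \(U^\perp\).
  \begin{enumerate}
  \item[(i)] There is a finite set \(F_0 \subseteq S \cap U\) such that
    \(\cone F_0\) contains a neighbourhood of \(u\) in \(U\).
  \item[(ii)] For all large \(j\), the point \(\bar{s}_j\) is
    \(\varepsilon/2\)-padded in \(\bar{S} \subseteq \bar{\Gamma}\).
  \end{enumerate}
\begin{proof}
(i) By Lemma~\ref{lem:kronecker}, the points \(a - \tau u\) with
\(a \in \Gamma \cap U\) and \(\tau \geq 0\) are dense in \(U\). Hence
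there is a full-dimensional simplex in \(U\) with \(0\) in its interior
whose vertices have the form \(a_i - \tau_i u\) and norm less than
\(\varepsilon\). For large \(j\) we have
\(\norm{a_i - \tau_i u_j} < \varepsilon\) and
\(\tau_i u_j \in [0, \varepsilon s_j]\). Thus the set \(F_0\) of the
\(a_i\) lies in \(S \cap U\).

Suppose \(u\) is not interior to \(\cone F_0\) in \(U\). Then some
non-zero linear function \(\varphi\) on \(U\) satisfies
\(\varphi(u) \leq 0 \leq \varphi(a_i)\) for all \(i\). So \(\varphi\) is
non-negative on the simplex, which is impossible as \(0\) is an interior
point.

(ii) Take \(T\) from Lemma~\ref{lem:kronecker} for
\(\eta = \varepsilon/4\). Let \(j\) be so large that
\(T \norm{u_j - u} < \varepsilon/4\) and
\(T / \norm{s_j} \leq \varepsilon/2\). Let \(z \in \Gamma\) and
\(\lambda \in [0, \varepsilon/2]\) be such that
\(e \coloneqq \lambda \bar{s}_j - \bar{z}\) has norm less than
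\(\varepsilon/2\). We have to show \(\bar{z} \in \bar{S}\).

Write \(\lambda s_j - z = y + e\) with \(y \in U\), and choose
\(\tau \in [0,T]\) and \(a \in \Gamma \cap U\) with
\(\norm{y + \tau u - a} < \varepsilon/4\). Then
\(\lambda' \coloneqq \lambda + \tau / \norm{s_j}\) lies in
\([0, \varepsilon]\), and
\[
  \lambda' s_j - (z + a) = e + (y + \tau u - a) + \tau (u_j - u)
\]
has norm less than \(\varepsilon\). Therefore \(z + a \in S\), and this
point projects to \(\bar{z}\).
\end{proof}
\end{lem}

Finite generation now follows by induction on the dimension.

\begin{thm}
  \label{thm:cone}
  If for some \(\varepsilon > 0\) all points of \(S\) are
  \(\varepsilon\)-padded in \(S\), then \(\cone S = \cone F\) for a
  finite set \(F \subseteq S\).
\begin{proof}
We prove the following claim for all \(\Gamma\), \(S\) and
\(\varepsilon\): \emph{if \(s_1, s_2, \dots\) are \(\varepsilon\)-padded
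in \(S\), then the cone of some finite subset of \(S\) contains \(s_j\)
for infinitely many \(j\).} This suffices. Indeed, if the theorem
failed, we could choose \(s_j \in S\) outside the cone of the finite set
\(\set{s \in S \mid \norm{s} \leq j}\), contradicting the claim.

We use induction on \(\dim E\). The claim is obvious if some point
occurs infinitely often, which covers \(\dim E = 0\). Otherwise
\(\norm{s_j} \to \infty\), and after passing to a subsequence we are in
the situation of Lemma~\ref{lem:homogeneity}. By part~(ii) and the
induction hypothesis in \(U^\perp\), there is a finite
\(F_1 \subseteq S\) such that, along a further subsequence,
\(\bar{s}_j \in \cone \bar{F}_1\).

By Carathéodory's theorem, \(\bar{s}_j\) is a non-negative combination
of linearly independent points of \(\bar{F}_1\). The coefficients are
\(O(\norm{\bar{s}_j})\), as there are only finitely many such subsets.
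Hence there are \(f_j \in \cone F_1\) with \(\bar{f}_j = \bar{s}_j\) and
\(\norm{f_j} = O(\norm{\bar{s}_j})\). Since \(\bar{u} = 0\), we have
\(\norm{\bar{s}_j} = o(\norm{s_j})\). Thus the points
\((s_j - f_j) / \norm{s_j}\) lie in \(U\) and converge to \(u\). By
part~(i), \(s_j - f_j \in \cone F_0\) for large \(j\), so
\(s_j \in \cone (F_0 \cup F_1)\).
\end{proof}
\end{thm}

\section{The two-halfspace closure of a compact convex set}
\label{sec:positive}

The goal of this section is the positive half of our result.

\begin{thm}
  \label{thm:positive}
  For every compact convex set \(K \subseteq \R^n\) we have
  \(\cH_2(K) = \cP_2(K)\), and this set is a rational polytope.
\end{thm}

We first treat a much wider class of closures. Let \(\cE\) be a family
of subsets of \(\R^n\) that contains \(\emptyset\) and is closed under
taking subsets. We think of its members as the sets that can be
certified to have no integer point. A pair \((c,d) \in \Z^n \times \Z\)
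is \emph{verified} for \(K\) if \(K \cap \set{cx \geq d+1} \in \cE\).
The \emph{verification closure} \(\partial_{\cE} K\) is the intersection
of the sets \(\set{cx \leq d}\) over all verified pairs.

\begin{thm}
  \label{thm:verification}
  For every bounded set \(K\) and every such family \(\cE\), the closure
  \(\partial_{\cE} K\) is a rational polytope defined by finitely many
  verified inequalities.
\begin{proof}
Choose an integer \(R \geq 1\) with \(\norm{(x,-1)} \leq R\) for all
\(x \in K\), and put \(\varepsilon \coloneqq 1/(R+1)\). Let
\(S \subseteq \Z^{n+1}\) be the set of verified pairs. Let
\((c,d) \in S\) and \(\lambda \in [0,\varepsilon]\), and let
\((c',d') \in \Z^{n+1}\) be at distance less than \(\varepsilon\) from
\(\lambda (c,d)\). If \(x \in K\) and \(cx < d+1\), then
\[
  c'x - d' < \lambda (cx - d) + \varepsilon R
  \leq \varepsilon + \varepsilon R = 1.
\]
Hence \(K \cap \set{c'x \geq d'+1} \subseteq K \cap \set{cx \geq d+1}\),
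and so \((c',d') \in S\).

Thus every point of \(S\) is \(\varepsilon\)-padded. By
Theorem~\ref{thm:cone}, all verified inequalities are non-negative
combinations of finitely many of them. The resulting polyhedron is
bounded, since the inequalities \(\pm x_i \leq R\) are verified.
\end{proof}
\end{thm}

\begin{rem}
For \(\cE = \set{\emptyset}\) and compact convex \(K\), this is the
theorem of \citet{DDV14} on the CG closure. If \(M\) is a monotone
cutting-plane procedure and \(\cE\) consists of the subsets of sets
\(X\) with \(M(X) = \emptyset\), we obtain the verification closure of
\(M\) introduced by \citet{DP}. So that closure maps polytopes to
rational polytopes, even when \(M\) does not. We know of no earlier
proof of this.
\end{rem}

Two families are relevant here. For \(m \geq 2\), let \(\cE_m\) consist
of the sets contained in an intersection of at most \(m\) rational
halfspaces that has no integer point. For \(k \geq 1\), let \(\cF_k\)
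consist of the sets \(X\) with \(AX \cap \Z^k = \emptyset\) for some
\(A \in \Z^{k \times n}\).

\begin{cor}
  \label{cor:interlacing}
  For every compact convex set \(K\) and every \(k \geq 1\),
  \[
    \cH_{k+1}(K) \subseteq \partial_{\cE_{k+1}} K \subseteq \cH_k(K)
    \quad\text{and}\quad
    \cP_{k+1}(K) \subseteq \partial_{\cF_k} K \subseteq \cP_k(K).
  \]
  The two sets in the middle are rational polytopes.
\begin{proof}
The last statement is Theorem~\ref{thm:verification}. We may assume
\(K \neq \emptyset\).

Let \(Q \supseteq K\) be an intersection of \(k\) rational halfspaces.
Then \(Q_I\) is defined by integral inequalities \(cx \leq d\), and for
each of them \(Q \cap \set{cx \geq d+1}\) has no integer point. This
gives \(\partial_{\cE_{k+1}} K \subseteq \cH_k(K)\). Likewise,
\((AK)_I\) is defined by integral inequalities \(\gamma y \leq d\), and
\(A\) verifies \((\gamma A, d)\). This gives
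\(\partial_{\cF_k} K \subseteq \cP_k(K)\). If \(A\) verifies \((c,d)\),
then appending the row \(c\) to \(A\) shows that \(cx \leq d\) is valid
for \(\cP_{k+1}(K)\).

It remains to consider a pair \((c,d)\) verified by \(\cE_{k+1}\). So
\(K \cap \set{cx \geq d+1}\) satisfies a rational system
\(a_i x \leq b_i\), \(i \in [k+1]\), with \(a_i \neq 0\) and no integer
solution. After increasing the \(b_i\) slightly, there is still no
integer solution, and the system holds strictly on this set. The compact
convex set \(\set{(a_i x - b_i,\ cx - d - 1) \mid x \in K}\) is then
disjoint from the closed non-negative quadrant. Separating the two
strictly, and perturbing the separating vector, we find a rational
\(\mu_i > 0\) with \(a_i + \mu_i c \neq 0\) such that
\[
  a_i x + \mu_i (cx - d - 1) \leq b_i \qquad \text{for all } x \in K.
\]
An integer point of these \(k+1\) halfspaces with \(cx \geq d+1\) would
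solve the original system. Hence \(cx \leq d\) is valid for
\(\cH_{k+1}(K)\).
\end{proof}
\end{cor}

For two halfspaces the first inclusion is an equality. The planar
argument below is a variant of the observation of \citet{BCDJ} that
split cuts followed by CG cuts yield the integer hull of a planar cone.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
We may assume \(n \geq 2\), as for \(n=1\) both closures equal \(K_I\).
We first show \(\partial_{\cE_2} K \subseteq (H_1 \cap H_2)_I\) for all
rational halfspaces \(H_1, H_2 \supseteq K\). If their boundaries are
parallel, the integer hull is defined by CG cuts of \(K\), and these are
verified.

Otherwise \(H_1 \cap H_2 = A^{-1}(C)\) for a primitive
\(A \in \Z^{2 \times n}\) and a full-dimensional translated rational
cone \(C \subseteq \R^2\). By Lemma~\ref{lem:primitive} it suffices to
verify the pullback of each edge inequality of the full-dimensional
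polyhedron \(C_I\). After an affine unimodular change of coordinates,
the inequality is \(y_1 \leq 0\), and the edge contains \((0,0)\) and
\((0,1)\). The convex set \(C \cap \set{y_1 = 1}\) has no integer point.
After an integral shear fixing the line \(y_1 = 0\), it therefore lies
in \(\set{0 < y_2 < 1}\). For \(y \in C\) with \(y_1 \geq 1\), the
segments from \(y\) to \((0,0)\) and to \((0,1)\) both meet
\(C \cap \set{y_1 = 1}\), which forces \(0 < y_2 < 1\). So the compact
set \(AK \cap \set{y_1 \geq 1}\) lies in
\(\set{\delta \leq y_2 \leq 1 - \delta}\) for a rational \(\delta > 0\),
and the inequality is verified by \(\cE_2\). Together with
Corollary~\ref{cor:interlacing}, this shows that
\(\cH_2(K) = \partial_{\cE_2} K\) is a rational polytope.

Finally, we use the known fact that \(\cH_2(B) = B_I\) for every
two-dimensional rational polygon \(B \subseteq \R^2\); see
\citet[Section~4]{BJ}, who attribute it to Bell. Given a primitive
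\(A \in \Z^{2 \times n}\), enclose the compact convex set \(AK\) in such
a polygon \(B\) with the same integer points. Pulling back pairs of
halfspaces containing \(B\) gives
\(\cH_2(K) \subseteq A^{-1}(B_I) = A^{-1}((AK)_I)\). Hence
\(\cH_2(K) \subseteq \cP_2(K)\), and the reverse inclusion is part of
Lemma~\ref{lem:primitive}.
\end{proof}

\section{Three or more halfspaces}
\label{sec:negative}

A single polytope refutes both conjectures for a given \(k\).

\begin{thm}
  \label{thm:negative}
  For every \(k \geq 3\) there is a rational polytope
  \(P \subseteq \R^{k+2}\) such that no polyhedron \(C\) satisfies
  \(\cP_k(P) \subseteq C \subseteq \cH_k(P)\). In particular, neither
  \(\cH_k(P)\) nor \(\cP_k(P)\) is a polyhedron.
\end{thm}

Put \(r \coloneqq k - 2\), and write points of \(\R^{k+2}\) as
\((z,y) \in \R^r \times \R^4\). Let \(e_1, \dots, e_4\) be the unit
vectors of \(\R^4\), and define
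\begin{align*}
  v &\coloneqq (1,0,2,-2), &
  M &\coloneqq \conv\set{v, -v, w},\\
  w &\coloneqq (1,-1,0,0), &
  Q &\coloneqq [-1, \tfrac{2}{3}]^2 \times [-1,0]^2.
\end{align*}
Let \(\one \in \R^r\) be the all-ones vector. Let \(Z\) be the set of
the \(r\) points of \(\set{0,1}^r\) with exactly one zero, and let
\(Z' \coloneqq \set{\frac{1}{2}, 1}^r \setminus \set{\one}\). Our
polytope is
\[
  P \coloneqq \conv\Bigl( (\set{\one} \times Q) \cup (Z \times M)
  \cup (Z' \times [-2,2]^4) \Bigr).
\]
For \(k = 3\), it is the convex hull of the triangle \(M\) at \(z = 0\),
a cube at \(z = \frac{1}{2}\), and the box \(Q\) at \(z = 1\). The
parabola that will survive all projections is a scaled copy of
\[
  y(\xi) \coloneqq w + \xi e_2 - 10 \xi^2 (e_3 + e_4),
  \qquad 0 \leq \xi \leq \tfrac{1}{5}.
\]

We begin with the cuts that remove its tangent ray.

\begin{lem}
  \label{lem:cuts}
  For a positive integer \(t\), let
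  \(c_t \coloneqq (2t,\ 2t+1,\ 2t^2,\ 2t^2+t)\). Then \(c_t y \leq 0\)
  is valid for \(\cH_k(P)\).
\begin{proof}
Put \(g_1 \coloneqq (1,0,t,0)\) and \(g_2 \coloneqq (0,1,0,t)\), so that
\(c_t = 2t g_1 + (2t+1) g_2\). We have \(c_t v = 0\) and
\(c_t w = -1\), hence \(c_t y \leq 0\) on \(M\). Also
\(g_1 y \leq \frac{2}{3}\) and \(g_2 y \leq \frac{2}{3}\) on \(Q\). For
an integer \(T\), consider the \(r + 2 = k\) halfspaces
\[
  c_t y \leq T z_i \quad (i \in [r]),
  \qquad
  g_j y \leq \tfrac{2}{3} + T \Bigl( r - \sum_{i \in [r]} z_i \Bigr)
  \quad (j \in [2]).
\]
On each set in the definition of \(P\), the factor multiplying \(T\) is
either at least \(\frac{1}{2}\) or zero. It is zero only on copies of
\(M\) for the first group of inequalities, and only on
\(\set{\one} \times Q\) for the second. So all \(k\) halfspaces contain
\(P\) when \(T\) is large and positive.

Let \((z,y)\) be an integer point of their intersection. If some
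\(z_i \leq 0\), then \(c_t y \leq 0\). Otherwise
\(\sum_i z_i \geq r\), so the integers \(g_1 y\) and \(g_2 y\) are
non-positive, and again \(c_t y \leq 0\).
\end{proof}
\end{lem}

The next lemma is the core of the construction. Roughly, a planar
projection that rounds \(Q\) effectively must map \(e_1, e_2\) to a
lattice basis. For parity reasons the image of \(v\) is then not
parallel to the image of \(w\), and it can be nearly parallel only when
the image of \(e_3\) or \(e_4\) is long.

\begin{lem}[Planar projections]
  \label{lem:plane}
  Let \(A \in \Z^{2 \times 4}\) and
  \(B \coloneqq \conv\bigl(AM \cup (AQ \cap \Z^2)\bigr)\). Then
  \(\frac{1}{3} A y(\xi) \in B\) for all \(0 \leq \xi \leq \frac{1}{5}\).
\begin{proof}
The set \(B\) contains \(0\), \(\pm Av\), \(Aw\), and \(-Ae_i\) for
\(i \in [4]\). It suffices to write \(Ay(\xi)\) as a non-negative
combination of points of \(B\) with total weight at most \(3\). The
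summand \(-10\xi^2 (Ae_3 + Ae_4)\) has weight
\(20 \xi^2 \leq \frac{4}{5}\).

We identify \(p \in \R^2\) with \((p_1,p_2,0,0) \in \R^4\), and put
\(\sigma(p) \coloneqq p_1 + p_2\). Since \(p = p_1 w + \sigma(p) e_2\),
for \(\sigma(p) \neq 0\) we have
\begin{equation}
  \label{eq:basic}
  w + \xi e_2 = \Bigl( 1 - \frac{\xi p_1}{\sigma(p)} \Bigr) w
  + \frac{\xi}{\sigma(p)} \, p.
\end{equation}
In particular, we are done whenever
\begin{equation}
  \label{eq:escape}
  Ap \in B \quad \text{for some } p \in [0,1]^2
  \text{ with } \sigma(p) \geq \tfrac{1}{3}.
\end{equation}
Indeed, the two coefficients in \eqref{eq:basic} then lie in \([0,1]\)
and \([0,\frac{3}{5}]\), respectively.

Suppose first that \(Ae_1, Ae_2\) is not a basis of \(\Z^2\). Then the
group \(\set{p \in \R^2 \mid Ap \in \Z^2}\) strictly contains \(\Z^2\).
So it has an element with a non-integral coordinate, and some integer
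multiple of this element has that coordinate in
\([\frac{1}{3}, \frac{2}{3}]\) modulo \(1\). Changing the sign if
necessary and reducing modulo \(\Z^2\), we obtain an element \(p\) with
one coordinate in \([\frac{1}{3}, \frac{2}{3}]\) and the other in
\([0, \frac{1}{2}]\). Then \(p \in Q\), and \eqref{eq:escape} holds.

From now on \(Ae_1, Ae_2\) is a basis. Multiplying \(A\) on the left by
a unimodular matrix, we may assume \(Ap = p\) for all \(p \in \R^2\).
Let \(a \coloneqq Ae_3\) and \(b \coloneqq Ae_4\). We claim that
\eqref{eq:escape} holds unless
\begin{equation}
  \label{eq:safe}
  a_1 + 2a_2 \geq 0 \quad\text{and}\quad 2a_1 + a_2 \geq 0.
\end{equation}
Suppose \eqref{eq:safe} fails. As \(Q\), \eqref{eq:escape} and
\eqref{eq:safe} are symmetric in the first two coordinates, it is enough
to treat the case \(a_2 \leq a_1\). Then \(a_1 + 2a_2 < 0\), so
\(m \coloneqq -a_2\) is a positive integer and \(-m \leq a_1 < 2m\). The
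point
\[
  q \coloneqq \Bigl( \frac{a_1}{3m},\ \frac{2}{3},\ -\frac{1}{3m},\ 0 \Bigr)
\]
lies in \(Q\), and \(Aq = (0,1)\). So \eqref{eq:escape} holds with
\(p = (0,1)\), proving the claim. The same argument applies to \(b\).

We may therefore assume that both \(a\) and \(b\) satisfy
\eqref{eq:safe}. It follows that
\(-\sigma(a) \leq a_1 \leq 2\sigma(a)\) and \(\sigma(a) \geq 0\), and
likewise for \(b\). Two cases remain.

\emph{Both \(\xi\sigma(a)\) and \(\xi\sigma(b)\) are at most
\(\frac{1}{10}\).}
We apply \eqref{eq:basic} to \(p \coloneqq Av = (1,0) + 2a - 2b\). The
integer \(\sigma(p)\) is odd, so \(|\sigma(p)| \geq 1\). Moreover,
\[
  \xi |p_1| \leq \xi + 4\xi\sigma(a) + 4\xi\sigma(b) \leq 1.
\]
Hence \eqref{eq:basic} uses \(w\) with a weight in \([0,2]\), and one of
\(\pm Av\) with weight at most \(\frac{1}{5}\). The total weight is at
most \(2 + \frac{1}{5} + \frac{4}{5} = 3\).

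\emph{One of them, say \(\xi\sigma(a)\), exceeds \(\frac{1}{10}\).}
Applying \eqref{eq:basic} to \(p = a\) gives
\[
  Ay(\xi) = \Bigl( 1 - \frac{\xi a_1}{\sigma(a)} \Bigr) w
  + \Bigl( 10\xi^2 - \frac{\xi}{\sigma(a)} \Bigr) (-a)
  + 10 \xi^2 (-b).
\]
The first coefficient lies in \([0,2]\), and the second in
\([0, 10\xi^2]\). Again the total weight is at most \(3\).
\end{proof}
\end{lem}

The cubes in the definition of \(P\) force an effective projection to
spend \(r\) of its \(k\) dimensions on \(z\). This leaves two dimensions
for \(y\), where the previous lemma applies.

\begin{lem}
  \label{lem:arc}
  There are \(z^* \in \R^r\) and \(\eta > 0\) such that
  \((z^*, \eta y(\xi)) \in \cP_k(P)\) for all
  \(0 \leq \xi \leq \frac{1}{5}\).
\begin{proof}
Let \(z^*\) be an interior point of the full-dimensional simplex
\(\Sigma \coloneqq \conv(Z \cup \set{\one})\). Choose
\(\theta \in (0,1)\) so small that
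\(z^* \in \theta z + (1-\theta) \Sigma\) for every \(z \in [0,1]^r\),
and put \(\eta \coloneqq \theta/3\).

Fix a primitive matrix \(A \in \Z^{k \times (k+2)}\) with row space
\(L\). Let
\[
  X \coloneqq \conv\set{x \in P \mid Ax \in \Z^k},
\]
so that \(AX = (AP)_I\). Let \(Y \subseteq \R^4\) be the projection of
\(X\) to the \(y\)-coordinates. Since \(0 \in M\) and \(0 \in Q\), we
have \(\Sigma \times \set{0} \subseteq X\). The choice of \(\theta\) now
gives \(\set{z^*} \times \theta Y \subseteq X\). So it suffices to find
\(y' \in Y\) with
\begin{equation}
  \label{eq:target}
  A(0,y') = A(0, \tfrac{1}{3} y(\xi)),
\end{equation}
because then \(A(z^*, \eta y(\xi)) = A(z^*, \theta y') \in (AP)_I\). We
are free to change the lattice basis formed by the rows of \(A\).

Suppose first that \(L \supseteq \R^r \times \set{0}\). Then we may
assume \(A(z,y) = (z, A'y)\) with \(A' \in \Z^{2 \times 4}\). The set
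\(Y\) contains \(M\), whose vertices are integral, and it contains every
\(y \in Q\) with \(A'y \in \Z^2\). By Lemma~\ref{lem:plane} we have
\(\frac{1}{3} A' y(\xi) \in A'Y\), which is \eqref{eq:target}.

Otherwise the lattice \(L \cap (\Z^r \times \set{0})\) has rank less
than \(r\). We may assume that the first rows of \(A\) form a basis of
it. The \(y\)-parts of the remaining rows are then linearly independent.
By linear algebra modulo \(2\), there is a non-zero
\(\omega \in \set{0,1}^r\) such that all the first rows take even values
on \((\omega, 0)\). They therefore take integer values on \((z,y)\) for
\(z \coloneqq \one - \omega/2 \in Z'\) and every \(y\). By linear
independence there is a \(y^0 \in \R^4\) such that the remaining rows
vanish on \((z,y^0)\). Hence \(A(z,y) \in \Z^k\) for all
\(y \in y^0 + \Z^4\), and so
\[
  Y \supseteq \conv\bigl( (y^0 + \Z^4) \cap [-2,2]^4 \bigr)
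  \supseteq [-1,1]^4.
\]
Thus \(y' \coloneqq \frac{1}{3} y(\xi)\) itself lies in \(Y\).
\end{proof}
\end{lem}

It remains to compare the parabola with its tangent.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Suppose \(C\) is a polyhedron with
\(\cP_k(P) \subseteq C \subseteq \cH_k(P)\). By Lemma~\ref{lem:arc},
each of its finitely many defining inequalities holds along the curve
\((z^*, \eta y(\xi))\). There it reads
\(\alpha_0 + \alpha_1 \xi + \alpha_2 \xi^2 \leq 0\) for
\(0 \leq \xi \leq \frac{1}{5}\). So either \(\alpha_0 < 0\), or
\(\alpha_0 = 0\) and \(\alpha_1 \leq 0\). In both cases
\(\alpha_0 + \alpha_1 \xi \leq 0\) for all sufficiently small
\(\xi > 0\). Consequently, \(C\) contains the point
\((z^*, \eta (w + \xi e_2))\) for some \(\xi > 0\). But
\[
  c_t (w + \xi e_2) = -1 + (2t+1) \xi
\]
is positive for large \(t\), contradicting Lemma~\ref{lem:cuts}. The
last statement of the theorem follows as
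\(\cP_k(P) \subseteq \cH_k(P)\).
\end{proof}

\begin{rem}
The example shows where padding breaks down. The vector \(c_t / t\) is
at distance \(1/t\) from the integer vector
\(c' = (2,\ 2,\ 2t,\ 2t+1)\). Yet \(c' y \leq 0\) is not valid for
\(\cP_k(P)\), because \(c' y(\xi) = 2\xi - 10(4t+1)\xi^2\) is positive
for small \(\xi > 0\).
\end{rem}

\begin{rem}
Replacing \(P\) by \(P \times \set{0}\) gives a counterexample in every
dimension \(n \geq k+2\), since Lemmas~\ref{lem:cuts} and~\ref{lem:arc}
carry over directly. We have not determined the smallest possible
dimension. For \(\cP_k\) only \(n = k+1\) is left, as
\(\cP_k(P) = P_I\) for \(n \leq k\).
\end{rem}

\end{document}
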